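\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bu}{\mathbf u}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}

\title{Entire Solutions of a Phase Separation System\\ by the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berestycki, Terracini, Wang and Wei proved that the system
\[
\Delta u=uv^2,\qquad \Delta v=vu^2,\qquad u,v>0\quad\text{in }\R^2
\]
has a solution modeled on $\re z^d$ for every integer $d\ge1$. We give a short
proof of their theorem. Its main step is the explicit bound
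$u\le\re(z+5d)^d$ in the sector $|\arg z|<\pi/(2d)$, which comes from two
applications of the maximum principle. This bound replaces the eigenvalue
asymptotics, the Alt--Caffarelli--Friedman type formulae and the doubling
estimates of the earlier proofs, and it determines the solution up to an error
$O(|z|^{d-1})$. Systems with any number of components are covered as well.
\end{abstract}

\section{Introduction and Main Results}

A mixture of two Bose--Einstein condensates is described by the
Gross--Pitaevskii equations
\[
-\Delta u+\alpha u^3+\Lambda uv^2=\lambda_1u,\qquad
-\Delta v+\beta v^3+\Lambda vu^2=\lambda_2v .
\]
When the repulsion $\Lambda$ is large, the condensates overlap only in a thin
layer. Magnifying this layer leads to the system
\begin{equation}\label{sys}
\Delta u=uv^2,\qquad \Delta v=vu^2,\qquad u,v>0\quad\text{in }\R^n .
\end{equation}

Noris--Tavares--Terracini--Verzini \cite{NTTV} showed that no solution of
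\eqref{sys} is $O(|x|^\gamma)$ at infinity with $\gamma<1$.
Berestycki--Lin--Wei--Zhao \cite{BLWZ} found a one-dimensional solution of
linear growth, and Wang \cite{W1,W2} proved that all solutions of linear growth
are one-dimensional. Solutions of faster polynomial growth were first obtained,
for $n=2$, by Berestycki--Terracini--Wang--Wei \cite{BTWW}. Soave--Zilio then
produced solutions of exponential growth \cite{SZ1}, and gave an equivariant
construction in all dimensions \cite{SZ2} from which they recover the existence
results of \cite{BTWW}.

The purpose of this paper is to give an elementary proof of the main result of
\cite{BTWW}, Theorem~1.3 there. Identify $\R^2$ with $\C$, write $B_r(a)$ for
the open disk of center $a$ and radius $r$, and set $B_r=B_r(0)$. For an
integer $d\ge1$ let
\[
\Phi(z)=\re z^d,\qquad
\Sigma=\Big\{z\neq0:\ |\arg z|<\frac{\pi}{2d}\Big\},
\]
and let $T_1,\dots,T_d$ be the reflections in the nodal lines of $\Phi$. Thus
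$\Phi\circ T_i=-\Phi$, and $\Sigma$ is a component of $\{\Phi>0\}$.

\begin{thm}\label{main}
For every integer $d\ge1$, system \eqref{sys} has a solution in $\R^2$ such that
\begin{enumerate}
\item $u>v$ where $\Phi>0$, and $u<v$ where $\Phi<0$;
\item $u\ge\Phi^+$ and $v\ge\Phi^-$;
\item $u\circ T_i=v$ for $i=1,\dots,d$;
\item for every $r>0$,
\[
N(r):=\frac{r\int_{B_r}\big(|\nabla u|^2+|\nabla v|^2+u^2v^2\big)}
{\int_{\partial B_r}(u^2+v^2)}\le d;
\]
\item $N(r)\to d$ as $r\to\infty$.
\end{enumerate}
Moreover,
\begin{equation}\label{sandwich}
\Phi(z)\le u(z)-v(z)\le u(z)\le\Phi(z+5d)\qquad\text{for }z\in\overline\Sigma .
\end{equation}
\end{thm}

Properties 1--5 are the statement of \cite[Theorem~1.3]{BTWW}. The last
inequality in \eqref{sandwich} appears to be new. It gives the following
quantitative form of \cite[Corollary~1.5]{BTWW}.

\begin{coro}\label{cor}
The solution of Theorem \ref{main} satisfies
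\begin{equation}\label{error}
0\le u-\Phi^+,\ v-\Phi^-\le 5d^2(|z|+5d)^{d-1}\qquad\text{in }\C .
\end{equation}
In particular $r^{-d}(u(rz),v(rz))\to(\Phi^+(z),\Phi^-(z))$ locally uniformly as
$r\to\infty$.
\end{coro}

As in \cite{BTWW}, the solution is a limit, as $R\to\infty$, of solutions of
\begin{equation}\label{dirichlet}
\Delta u=uv^2,\quad \Delta v=vu^2\quad\text{in }B_R,\qquad
(u,v)=(\Phi^+,\Phi^-)\quad\text{on }\partial B_R .
\end{equation}
The difficulty is to bound these independently of $R$ and to identify the
growth of the limit. In \cite{BTWW}, problem \eqref{dirichlet} is solved by
constrained minimization and a heat flow. Compactness comes from an Almgren
formula with remainder, a doubling inequality and a rescaling argument. The
growth rate comes from a further monotonicity formula, of
Alt--Caffarelli--Friedman type, which rests on an $O(\Lambda^{-1/4})$ estimate
for a singularly perturbed eigenvalue problem on the circle. The more general
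construction of \cite{SZ2} relies on a sharp equivariant
Alt--Caffarelli--Friedman formula.

Here both compactness and the growth rate follow from one observation. Slide the
harmonic function $\Phi(\cdot+t)$ down until it touches the subharmonic function
$u$ in the sector. Contact takes place on a nodal line, where $u=v=m$, say. If
$t$ is large, then $m$ is large, and Harnack's inequality for $\Phi$ gives
$u,v\le\frac32m$ within unit distance of the contact point. Since $u+v=2m$ at
that point, both components must be large wherever $u+v$ is near its local
maximum. The identity $\Delta(u+v)=uv(u+v)$ rules this out. As no energy bound
is needed, \eqref{dirichlet} can be solved by a fixed point argument. The
frequency plays no role in the construction. Only its plain monotonicity is
used, at the end, to check properties 4 and 5.

Several ingredients are borrowed. Problem \eqref{dirichlet}, the comparison
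giving $u-v\ge\Phi$, and the computation showing that $N$ is monotone are from
\cite{BTWW}; we include their proofs. Sliding a barrier is a classical device,
see Berestycki--Nirenberg \cite{BN}, and the last step of the observation above
is a variant of the estimate of Keller \cite{K} and Osserman \cite{O}. Solving a
competition system by freezing its coefficients is also standard, see for
instance \cite{CPQ}. Our contribution is Proposition~\ref{upper} and the
reduction of the theorem to it.

The same proposition handles the system with $k\ge2$ components,
\begin{equation}\label{sysk}
\Delta u_j=u_j\sum_{l\ne j}u_l^2,\qquad j\in\Z/k\Z .
\end{equation}
For $\bu=(u_0,\dots,u_{k-1})$ put $W=\sum_{0\le j<l<k}u_j^2u_l^2$ and
\begin{equation}\label{EHN}
E(r)=\int_{B_r}\big(|\nabla\bu|^2+W\big),\qquad
H(r)=\frac1r\int_{\partial B_r}|\bu|^2,\qquad N(r)=\frac{E(r)}{H(r)} .
\end{equation}
For $\bu=(u,v)$ this is the function $N$ of Theorem \ref{main}. Now let $2d=hk$
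with $h$ a positive integer, so that $d\ge1$ may be a half-integer, and let $G$
be the rotation by $\pi/d$. In polar coordinates, let $\Psi_j=r^d|\cos d\theta|$
on the sectors $G^p\Sigma$ with $p\equiv j\pmod k$, and $\Psi_j=0$ elsewhere.

\begin{thm}\label{maink}
System \eqref{sysk} has a positive solution in $\R^2$ with
\begin{equation}\label{symk}
u_{j+1}(Gz)=u_j(z),\qquad u_{-j}(z)=u_j(\bar z)
\end{equation}
and
\begin{equation}\label{errork}
|u_j-\Psi_j|\le 5kd^2(|z|+5d)^{d-1}
\end{equation}
for all $j$. It satisfies $N\le d$, and $N(r)\to d$, $r^{-2d}H(r)\to\pi$ as
$r\to\infty$.
\end{thm}

This contains \cite[Theorem~1.6]{BTWW}, with indices shifted by
one.\footnote{By \eqref{symk}, each $u_j$ is invariant under $G^k$, the rotation
of order $h$. The arXiv version of \cite{BTWW} prints $G^h$ for this rotation.
That is a misprint: for $h=1$ it would make all components equal, whereas
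$\Delta u=(k-1)u^3$ has no positive entire solution \cite{K,O}.}
Two natural questions are not answered by the argument.

\medskip\noindent
{\bf Open problem 1.} Do property 3 and \eqref{sandwich} determine the solution?
This is a special case of Open problem 3 in \cite{BTWW}.

\medskip\noindent
{\bf Open problem 2.} The reflections tell us in advance where $u=v$. Is there a
barrier construction for harmonic polynomials without such symmetries?

\medskip
We use without proof only textbook facts, all found in \cite{GT}: solvability,
regularity and maximum principles for $-\Delta+q$ with $q\ge0$; Schauder's
theorem that a continuous self-map of a nonempty closed convex subset of a
Banach space has a fixed point if its image is relatively compact; and Harnack's
inequality
\begin{equation}\label{harnack}
\varphi(z)\le\frac{\rho+|z-a|}{\rho-|z-a|}\,\varphi(a)
\end{equation}
for a positive harmonic function $\varphi$ in a disk $B_\rho(a)$.

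\section{Solutions in bounded disks}

Let $\Sigma_R=\Sigma\cap B_R$. Its boundary consists of the \emph{sides}
$\partial\Sigma\cap B_R$, which include the origin, and the \emph{arc}
$\overline\Sigma\cap\partial B_R$. A solution in $B_R$ will always mean one of
class $C^2(B_R)\cap C(\overline{B_R})$.

\begin{prop}\label{disk}
For every integer $d\ge1$ and every $R>0$, problem \eqref{dirichlet} has a
nonnegative solution with $u\circ T_i=v$ for all $i$, and $u-v\ge\Phi$ in
$\overline{\Sigma_R}$.
\end{prop}

We first recall the linear theory. Fix a Lipschitz function $\psi$ on
$\overline{B_R}$ with $0\le\psi\le R^d$. For $0\le q\in C(\overline{B_R})$, the
problem
\begin{equation}\label{linear}
\Delta w=qw\quad\text{in }B_R,\qquad w=\psi\quad\text{on }\partial B_R
\end{equation}
has a unique weak solution, and $0\le w\le R^d$. The difference between $w$ and
the harmonic extension of $\psi|_{\partial B_R}$ has $H^2$ norm at most
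$C(R,d)\|q\|_\infty$, and $H^2(B_R)$ embeds compactly in $C(\overline{B_R})$.
Hence $q\mapsto w$ takes bounded sets to relatively compact subsets of
$C(\overline{B_R})$. By uniqueness, it is also continuous.

\begin{proof}[Proof of Proposition \ref{disk}]
Let $\mathcal K$ be the set of pairs $(f,g)\in C(\overline{B_R})^2$ such that
\[
0\le f,g\le R^d,\qquad f\circ T_i=g\ \text{ for all }i,\qquad
f\ge g\ \text{ in }\Sigma_R .
\]
It is closed and convex, and it contains $(\Phi^+,\Phi^-)$. Given
$(f,g)\in\mathcal K$, solve
\[
\Delta u=g^2u,\quad \Delta v=f^2v\quad\text{in }B_R,\qquad
(u,v)=(\Phi^+,\Phi^-)\quad\text{on }\partial B_R .
\]
Then $0\le u,v\le R^d$, and $u\circ T_i=v$ by uniqueness. In particular $u=v$ on
the sides, so $u-v=\Phi\ge0$ on all of $\partial\Sigma_R$. Since
\[
(-\Delta+g^2)(u-v)=(f^2-g^2)v\ge0\quad\text{in }\Sigma_R,
\]
the weak maximum principle gives $u\ge v$ in $\Sigma_R$. Thus
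$(u,v)\in\mathcal K$.

By Schauder's theorem the map $(f,g)\mapsto(u,v)$ has a fixed point. It solves
\eqref{dirichlet} and is smooth in $B_R$ by elliptic regularity. For this
solution $-\Delta(u-v)=uv(u-v)\ge0$ in $\Sigma_R$ and $u-v=\Phi$ on
$\partial\Sigma_R$. Hence $u-v\ge\Phi$ in $\overline{\Sigma_R}$.
\end{proof}

\section{A uniform upper bound}

In this section $d\ge1$ is an integer or a half-integer, and $\Phi=\re z^d$ is
defined on $\overline\Sigma$ by the principal branch. We need three elementary
facts about the convex cone $\Sigma$.

First, for $z\in\overline\Sigma$ and $t>0$,
\begin{equation}\label{shift}
\Phi(z+t)>\Phi(z)\qquad\text{and}\qquad\Phi(z+t)\ge t^d .
\end{equation}
Indeed, adding arguments shows that $\partial_t\Phi(z+t)=d\re(z+t)^{d-1}>0$ and
that $\partial_s\Phi(sz+t)=d\re[z(sz+t)^{d-1}]\ge0$ for $s\ge0$.

Second, the point $t>0$ is at distance $t\sin\frac{\pi}{2d}\ge t/d$ from
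$\partial\Sigma$, and $\overline\Sigma+\Sigma\subset\Sigma$. Therefore
\begin{equation}\label{room}
B_5(z+t)\subset\Sigma\qquad\text{for }z\in\overline\Sigma,\ t\ge5d .
\end{equation}

Third, $\overline\Sigma$ is the intersection of two closed half-planes, which
coincide if $d=1$. Let $\Gamma$ be the finite group generated by the reflections
in their boundary lines. Every $z\in\C$ has an image
$z^*\in\Gamma z\cap\overline\Sigma$ such that
\begin{equation}\label{fold}
|z^*-a|\le|z-a|\qquad\text{for all }a\in\overline\Sigma .
\end{equation}
To find it, as long as the point lies outside one of the two half-planes, reflect
it into that half-plane. This does not increase its distance to any
$a\in\overline\Sigma$, and it strictly decreases its distance to $1$. The orbit
is finite, so the process stops.

We state the main estimate for $k$ components, since the proof is the same. For
Theorem \ref{main}, take $k=2$ and $(u_0,u_1)=(u,v)$.

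\begin{prop}\label{upper}
Let $(u_j)$ be a nonnegative solution of \eqref{sysk} in $B_R$. Suppose that
\begin{itemize}
\item[(a)] $\max_ju_j$ is $\Gamma$-invariant and equals $u_0$ in
$\overline{\Sigma_R}$;
\item[(b)] at each point of the sides of $\Sigma_R$, some other component equals
$u_0$;
\item[(c)] at each point of $\partial B_R$ at most one component is nonzero, and
$u_0=\Phi$ on the arc of $\Sigma_R$.
\end{itemize}
Then $u_0(z)\le\Phi(z+5d)$ for all $z\in\overline{\Sigma_R}$.
\end{prop}

\begin{proof}
Write $u=u_0$, and suppose that the conclusion fails.

\medskip\noindent
{\bf Step 1.} \emph{A contact point.}
The quantity $\max_{\overline{\Sigma_R}}\big(u-\Phi(\cdot+t)\big)$ is continuous
in $t$ and positive at $t=5d$, and it tends to $-\infty$ by \eqref{shift}. Fix
$t>5d$ at which it vanishes. The function $u-\Phi(\cdot+t)$ is subharmonic in
$\Sigma_R$, so it attains its maximum $0$ at some $z_0\in\partial\Sigma_R$. It is
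negative on the arc, by (c) and \eqref{shift}. Hence $z_0$ lies on the sides, and
by (b) there is another component $v$ with
\[
m:=u(z_0)=v(z_0)=\Phi(z_0+t)\ge t^d>5 .
\]

\noindent
{\bf Step 2.} \emph{A bound near the contact point.}
Let $Q=B_1(z_0)\cap B_R$ and $z\in\overline Q$. Then $z^*\in\overline{\Sigma_R}$,
and $|z^*-z_0|\le1$ by \eqref{fold}. By \eqref{room}, $\Phi$ is positive and
harmonic in $B_5(z_0+t)$. So (a), the choice of $t$ and \eqref{harnack} give
\begin{equation}\label{threehalves}
\max\{u(z),v(z)\}\le u(z^*)\le\Phi(z^*+t)\le\frac{5+1}{5-1}\,\Phi(z_0+t)
=\frac{3m}2 .
\end{equation}

\noindent
{\bf Step 3.} \emph{The maximum of the sum.}
Let $F=u+v-m|z-z_0|^2$, so that $F(z_0)=2m$. On $\partial Q$ we have $F\le2m$.
Indeed, \eqref{threehalves} gives $F\le3m-m$ where $|z-z_0|=1$, and together with
(c) it gives $F\le3m/2$ where $|z|=R$. As $z_0\in Q$, the maximum of $F$ over
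$\overline Q$ is attained at a point $z_1\in Q$. At this point $u+v\ge2m$, and so
\eqref{threehalves} forces $u\ge m/2$ and $v\ge m/2$. Consequently, at $z_1$,
\[
0\ge\Delta F\ge uv(u+v)-4m\ge\frac{m^3}{2}-4m .
\]
Thus $m^2\le8$, which contradicts $m>5$.
\end{proof}

\section{The frequency function}

The next lemma reads off the frequency from the leading term of a solution.

\begin{lem}\label{freq}
Let $\bu$ be a positive solution of \eqref{sysk} in $\R^2$. Suppose that
$r^{-d}\bu(r\,\cdot)$ converges uniformly on $\overline{B_1}$, as $r\to\infty$,
to a Lipschitz map $\Psi$ with
\begin{equation}\label{integrals}
\int_{\partial B_1}|\Psi|^2=\pi,\qquad\int_{B_1}|\nabla\Psi|^2=\pi d .
\end{equation}
Then $r^{-2d}H(r)\to\pi$ and $N(r)\to d$ as $r\to\infty$, and $N(r)\le d$ for all
$r>0$.
\end{lem}

\begin{proof}
We first recall why $N$ is nondecreasing. Since $\bu\cdot\Delta\bu=2W$,
\begin{equation}\label{Hprime}
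\frac r2H'(r)=I(r):=\int_{\partial B_r}\bu\cdot\partial_r\bu
=\int_{B_r}\big(|\nabla\bu|^2+2W\big)\ge E(r)>0 .
\end{equation}
The system reads $2\Delta u_j=\partial W/\partial u_j$, so for $x\in\R^2$
\[
\operatorname{div}\Big(\big(|\nabla\bu|^2+W\big)x
-2\sum_j(x\cdot\nabla u_j)\nabla u_j\Big)=2W\ge0 .
\]
Integrating over $B_r$, then using the Cauchy--Schwarz inequality and
\eqref{Hprime}, we get
\[
E'\ge2\int_{\partial B_r}|\partial_r\bu|^2\ge\frac{2I^2}{rH}
=\frac{IH'}{H}\ge\frac{EH'}{H}.
\]
This says that $N'\ge0$.

The uniform convergence gives $r^{-2d}H(r)\to\pi$. For $r\ge s>0$ we have
$rH'(r)/H(r)\ge2N(r)\ge2N(s)$ by \eqref{Hprime}, so $H(r)\ge H(s)(r/s)^{2N(s)}$.
Letting $r\to\infty$ shows that $N(s)\le d$. Finally, by lower semicontinuity of
the Dirichlet integral,
\[
\liminf_{r\to\infty}r^{-2d}E(r)
\ge\liminf_{r\to\infty}\int_{B_1}\big|\nabla\big(r^{-d}\bu(r\,\cdot)\big)\big|^2
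\ge\pi d .
\]
Hence $\liminf_{r\to\infty}N(r)\ge d$.
\end{proof}

\section{Entire solutions: Proof of Theorem \ref{main}}\label{limit}

We prove Theorem \ref{main} and Corollary \ref{cor} together. Let $(u_R,v_R)$ be
given by Proposition \ref{disk}. The generators of $\Gamma$ are among the $T_i$,
so they exchange $u_R$ and $v_R$. Together with $u_R\ge v_R$ in
$\overline{\Sigma_R}$, this gives (a) and (b) of Proposition \ref{upper}. The
boundary condition gives (c). Therefore $(u_R,v_R)$ satisfies \eqref{sandwich} in
$\overline{\Sigma_R}$, and by (a),
\[
0\le u_R,v_R\le(|z|+5d)^d\qquad\text{in }B_R .
\]
Thus $u_R$, $v_R$ and their Laplacians are locally bounded, uniformly in $R$. By
interior elliptic estimates they converge in $C^2_{\rm loc}(\R^2)$, along a
sequence $R\to\infty$. The limit $(u,v)$ is a nonnegative solution of
$\Delta u=uv^2$, $\Delta v=vu^2$ with property 3 and \eqref{sandwich}.

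For $z\in\overline\Sigma$ set
\begin{equation}\label{delta}
\delta(z):=\Phi(z+5d)-\Phi(z)=d\int_0^{5d}\re(z+t)^{d-1}\,dt
\le5d^2(|z|+5d)^{d-1}.
\end{equation}
By \eqref{sandwich}, in $\overline\Sigma$ we have $0\le v\le u-\Phi\le\delta$ and
$(u-v)\Phi\ge\Phi^2$. Each $T_i$ exchanges $u-\Phi^+$ with $v-\Phi^-$ and
preserves $(u-v)\Phi$ and $\Phi^2$. Since every $\Gamma$-orbit meets
$\overline\Sigma$, both \eqref{error} and $(u-v)\Phi\ge\Phi^2$ hold in the whole
plane. This proves properties 1 and 2, and Corollary \ref{cor}.

By property 2 neither component vanishes identically, so $u,v>0$ by the strong
maximum principle. Finally, $\Psi=(\Phi^+,\Phi^-)$ satisfies
\begin{equation}\label{profile}
|\Psi|^2=r^{2d}\cos^2d\theta,\qquad|\nabla\Psi|^2=d^2r^{2d-2}\quad\text{a.e.},
\end{equation}
and hence \eqref{integrals}. Corollary \ref{cor} and Lemma \ref{freq} now give
properties 4 and 5. \qed

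\section{Many components: Proof of Theorem \ref{maink}}

{\bf Step 1.} \emph{Solutions in disks.}
The symmetries \eqref{symk} imply $u_j(G^p\bar z)=u_{p-j}(z)$ for $p\in\Z$. The
map $z\mapsto G^p\bar z$ is the reflection that fixes the ray
$\theta=p\pi/(2d)$. So for any family with these symmetries, $\Gamma$ permutes
the components, and
\begin{equation}\label{ray}
u_0=u_p\qquad\text{on the ray }\theta=\frac{p\pi}{2d}.
\end{equation}
For $1\le j\le k-1$ consider the sector
\[
D_j=\Big\{0<r<R,\ \ \frac{(j-k)\pi}{2d}<\theta<\frac{j\pi}{2d}\Big\},
\]
of opening $\pi/h$. It contains $\Sigma_R$. It lies between $G^{j-k}\Sigma$ and
$G^j\Sigma$, so $\Psi_j=0$ on $\overline{D_j}$.

Let $\mathcal K$ be the set of families $(f_j)\in C(\overline{B_R})^k$ that have
the symmetries \eqref{symk}, take values in $[0,R^d]$, and satisfy $f_0\ge f_j$
in $D_j$ for $1\le j\le k-1$. It is closed and convex, and it contains
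$(\Psi_j)$. Given $(f_j)\in\mathcal K$, let $u_j$ solve \eqref{linear} with
$q=q_j:=\sum_{l\ne j}f_l^2$ and $\psi=\Psi_j$. Then $0\le u_j\le R^d$, and
$(u_j)$ satisfies \eqref{symk} by uniqueness. For $1\le j\le k-1$, the difference
$u_0-u_j$ vanishes on both sides of $D_j$ by \eqref{ray}, equals $\Psi_0\ge0$ on
its arc, and satisfies
\[
(-\Delta+q_0)(u_0-u_j)=(f_0^2-f_j^2)u_j\ge0\qquad\text{in }D_j .
\]
Hence $(u_j)\in\mathcal K$. Schauder's theorem gives a solution
$(u_j)\in\mathcal K$ of \eqref{sysk} in $B_R$ with boundary values $(\Psi_j)$.

\medskip\noindent
{\bf Step 2.} \emph{Uniform bounds.}
This solution satisfies the hypotheses of Proposition \ref{upper}: (a) holds
because $\Gamma$ permutes the components and $\Sigma_R\subset D_j$, (b) is
\eqref{ray} with $p=\pm1$, and (c) follows from the boundary values. So
$u_0\le\Phi+\delta$ in $\overline{\Sigma_R}$, where $\delta$ is the positive
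harmonic function defined in \eqref{delta}.

For $j\ne0$, the subharmonic function $u_j$ vanishes on the arc of $\Sigma_R$,
and $u_j\le u_0\le\delta$ on the sides. Hence $0\le u_j\le\delta$ in
$\overline{\Sigma_R}$. To bound $u_0$ from below we use
$w=u_0-\sum_{j\neq0}u_j$, a combination familiar from Conti--Terracini--Verzini
\cite{CTV}. It satisfies
\[
\Delta w\le\sum_{j\ne0}u_0u_j(u_j-u_0)\le0\qquad\text{in }\Sigma_R,
\]
with $w=\Phi$ on the arc and $w\ge-(k-2)\delta$ on the sides. Therefore
$u_0\ge w\ge\Phi-(k-2)\delta$ in $\overline{\Sigma_R}$. Altogether
$|u_j-\Psi_j|\le k\delta$ in $\overline{\Sigma_R}$ for every $j$. By
\eqref{delta} and the rotational symmetry, \eqref{errork} holds in $B_R$.

\medskip\noindent
{\bf Step 3.} \emph{The limit.}
As in Section \ref{limit}, along a sequence $R\to\infty$ these solutions converge
in $C^2_{\rm loc}(\R^2)$ to a nonnegative solution of \eqref{sysk} satisfying
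\eqref{symk} and \eqref{errork}. Each $\Psi_j$ equals $r^d$ on some ray, so by
\eqref{errork} no component vanishes identically. By the strong maximum principle
all components are positive. The map $\Psi=(\Psi_j)$ is homogeneous of degree $d$
and satisfies \eqref{profile}. Thus \eqref{errork} allows us to apply Lemma
\ref{freq}, which gives the assertions about $N$ and $H$. \qed

\end{document}
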